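\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mincr}{\mathrm{mincr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Exact $k$-Commodity Flow Values in Undirected Planar Graphs
in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We describe $k$ flows that share an undirected planar graph by a number
of variables that does not depend on the size of the graph. In these
variables the joint capacity constraints say that a layered copy of the
dual has no negative cycle. For any fixed number of terminals, placed
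anywhere, this gives the exact value of a maximum multicommodity flow
and an optimal dual solution in near-linear time, also on orientable
surfaces of fixed genus. The best previous bound for planar graphs was
$\tilde O(n^{3/2})$, for a high-accuracy approximation.
\end{abstract}

\section{Introduction}

Flow algorithms for planar graphs have progressed by admitting more and
more terminals. Borradaile and Klein~\cite{BK09} handle one source and
one sink in $O(n\log n)$ time. Klein and Mozes~\cite{KM11} handle many
sources and one sink by eliminating negative cycles from the dual graph,
and Borradaile et al.~\cite{BKMNW17} handle many sources and many sinks
in $O(n\log^3 n)$ time. All of these algorithms route a single
commodity: any source may serve any sink. For integer capacities, that
problem can now be solved in near-linear time in every
graph~\cite{Wice26}.

Much less is known when each source must reach a sink of its own. Two
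commodities in an undirected graph reduce to ordinary maximum
flow~\cite{Hu63}. With three, the max-flow min-cut theorem fails, even
in the planar graph $K_{2,3}$~\cite{OS81}. Unless the terminals are in
special position, the fastest known high-accuracy algorithm for planar
graphs is the interior-point method of Dong et al.~\cite{DGLSY24}. It
takes $\tilde O(k^{5/2}n^{3/2}\log(U/\epsilon))$ time for $k$
commodities, data bounded by $U$, and accuracy $\epsilon$. Its authors
identify the exponent $3/2$ as a natural barrier for their approach. To
our knowledge no smaller exponent was known, even for three source-sink
pairs in an undirected planar graph.

We show that the exponent is $1$. In the theorem below, all pairs with
the same sink form one commodity, so each commodity is a multiple-source
single-sink flow. The two optimization problems and their duals are
defined in Section~\ref{sec:flow}.

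\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected graph with $n$ vertices and edges in
total, cellularly embedded in an orientable surface of genus $g$. Let
$p$ source-sink pairs be given, with $k$ distinct sinks. Suppose that
capacities, demands and objective weights are integers in $[0,U]$. There
is a Las Vegas algorithm that computes the exact optimum of the maximum
multiflow problem or of the maximum concurrent flow problem, together
with an optimal dual length function, in expected time
\[
 2^{O(k)}\cdot n\cdot (p+g+\log n+\log U)^{O(1)} .
\]
\end{theorem}

For fixed $p$ and $g$ this is $n\log^{O(1)}(nU)$. The time is still
$n^{1+o(1)}$ when $k=o(\log n)$ and $p+g+\log U=n^{o(1)}$. The algorithm
rests on the following structural result.

\begin{theorem}\label{thm:poly}
The polytope of routable demand vectors is a projection of a polyhedron
in dimension $O(k(p+g)^2)$. It has at most $n^{(p+g)^{O(1)}}$ facets,
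whatever the capacities are.
\end{theorem}

In outline, we cut the surface into a polygon. For each commodity we
record only how much flow enters the polygon through one side and leaves
through another. These numbers determine a canonical family of curves.
The family can be very complicated, but it crosses each dual cycle no
more often than any other family with the same numbers. We show that
this crossing number is a maximum of linear functions that a
finite-state machine can evaluate while it walks along the cycle. By a
theorem of Schrijver~\cite{Sch91}, the curves can be routed if no dual
cycle is shorter than its crossing number. So a single negative-cycle
computation tests all capacity constraints of all commodities.

The algorithm computes the optimum value and the analogue of a minimum
cut. It does not compute the flow on each edge, and we do not know how
to do that in near-linear time. It also needs undirected edges, and its
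running time grows with the number of sources. For one commodity it
therefore does not replace the algorithms cited above.

\subsection{Applications}

Consider a road or communication network in which traffic travels to a
few destinations. The maximum concurrent flow is the largest factor by
which all traffic can grow before it no longer fits. In particular it
decides whether the present traffic fits. If it does not, the dual
lengths prove this, even when no single cut is overloaded.

With unit weights, the dual of the maximum multiflow problem is the
standard linear relaxation of minimum multicut.
Theorem~\ref{thm:main} solves this relaxation exactly. The integral
problem behaves differently. Under the Exponential Time Hypothesis,
planar multiway cut with $t$ terminals has no
$f(t)\,n^{o(\sqrt t)}$-time algorithm~\cite{Marx12}.

\subsection{Related Work}

The classical results on planar multicommodity flow restrict the
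position of the terminals. The cut condition is sufficient if all
terminals lie on one face~\cite{OS81}, if each pair lies on one of two
faces~\cite{Oka83}, or if the graph stays planar when the pairs are
added as edges~\cite{Sey81}. See~\cite{MNS85} for an algorithm in the
first case and~\cite{Kar94} for more faces. In general directed graphs,
two commodities are already as hard as linear
programming~\cite{Itai78,DKZ22}. In undirected graphs, a
$(1+\epsilon)$-approximation takes
$\tilde O(kn/\epsilon)$ time~\cite{She17}, but the dependence on
$\epsilon$ rules out exact answers. The algorithm of~\cite{DGLSY24} is
more general than ours: it allows directions, costs and any number of
terminals, and it outputs flows.

Miller and Naor~\cite{MN95} and Klein and Mozes~\cite{KM11} read a
negative dual cycle as a cut that a tentative flow overloads. The work
closest to ours is that of Chambers, Erickson and Nayyeri~\cite{CEN12}.
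They compute a single-commodity flow on a surface by running the
ellipsoid method on its homology class, with dual negative cycles as the
separation oracle. We follow their scheme. However, for several
commodities the homology classes do not determine whether the flows fit
together. Schrijver's theorem~\cite{Sch91} gives the answer once the
\emph{homotopy} class of every flow path is known, but there are
infinitely many such classes. Algorithms for disjoint paths, such
as~\cite{Sch94}, enumerate a number of topological types whose exponent
grows with the number of terminals. Our contribution is to replace the
choice of classes by one convex program of small dimension, and to
separate over it in near-linear time.

Several tools are borrowed. Our variables are an oriented version of
train-track weights~\cite{PH92}. We cut the surface along a tree-cotree
decomposition~\cite{Epp03}, and we use shortest paths to straighten
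curves as in~\cite{CE10}. Counting crossings by linked pairs goes back
to Cohen and Lustig~\cite{CL87}.

\section{Preliminaries}

We use standard facts about embedded graphs and their duals. Loops and
parallel edges are allowed. An edge of a graph $H$ and the corresponding
edge of its dual $H^*$ have the same name, and the capacity $c(e)$ of an
edge is its length in $H^*$. For a walk $D$, let $\chi_D(e)$ be the
number of times $D$ uses $e$, and let $c(D)=\sum_e c(e)\chi_D(e)$.
Homotopy of closed curves always means free homotopy.

\subsection{Flow}\label{sec:flow}

The pairs are $(s_1,t_1),\dots,(s_p,t_p)$, with $s_j\ne t_j$. A vector
$d\in\mathbb R^p_{\ge0}$ is \emph{routable} if the $s_j$-to-$t_j$ paths
can be given nonnegative weights, summing to $d_j$ for each $j$, so that
the total weight on each edge is at most its capacity. The routable
vectors form a polytope $\cP$.

Let $J_1,\dots,J_k$ partition the pairs according to their sinks.
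Suppose that for each $i$ there is a single flow that carries $d_j$
units from each $s_j$, $j\in J_i$, to the common sink. If the absolute
values of these $k$ flows add up to at most $c$, then $d$ is routable,
by path decomposition.

The \emph{maximum multiflow problem} with weights $\pi\ge0$ asks for the
maximum of $\sum_j\pi_jd_j$ over $d\in\cP$. The \emph{maximum concurrent
flow problem} with demands $\rho\ge0$, $\rho\ne0$, asks for the largest
$\lambda$ with $\lambda\rho\in\cP$. For any edge lengths $x\ge0$ and any
$d\in\cP$,
\begin{equation}\label{eq:weak}
 \sum_j d_j\,\dist_x(s_j,t_j)\le \sum_e c(e)x(e).
\end{equation}
So the right-hand side bounds the first optimum if
$\dist_x(s_j,t_j)\ge\pi_j$ for all $j$. It bounds the second if
$\sum_j\rho_j\dist_x(s_j,t_j)\ge1$. An \emph{optimal dual length
function} satisfies the relevant condition and attains the bound.

\subsection{Homotopic Circulations and Dual Cycles}

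For closed curves $C$ and $D$ on a surface $\Sigma$, let $\mincr(C,D)$
be the least number of crossings, counted with multiplicity, between
curves homotopic to them in $\Sigma$.

\begin{theorem}[Schrijver~\cite{Sch91}]\label{thm:schrijver}
Let $H$ be cellularly embedded in a closed orientable surface, with
nonnegative rational capacities $c$. Let $C_1,\dots,C_m$ be closed
curves and let $\lambda_1,\dots,\lambda_m$ be nonnegative rationals.
Suppose that every closed walk $D$ of $H^*$ satisfies
\[
 \sum_i\lambda_i\,\mincr(C_i,D)\le c(D).
\]
Then for each $i$ there are closed walks of $H$ homotopic to $C_i$, with
nonnegative weights summing to $\lambda_i$, such that the total weighted
number of traversals of each edge $e$ is at most $c(e)$.
\end{theorem}

Schrijver takes the $C_i$ to be closed walks of $H$ and lets $D$ range
over closed curves that avoid the vertices. In a cellular embedding the
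two forms are equivalent. Every closed curve is homotopic to a closed
walk of $H$, and a curve that avoids the vertices is homotopic to a dual
walk that crosses no edge more often.

\subsubsection{Words, Right-of and Left-of}
Suppose that $\Sigma$ has positive genus and is obtained from a polygon
$\Pi$ by gluing its sides in pairs. Number the sides counterclockwise,
modulo their number, and let $\bar\alpha$ be the side glued to $\alpha$.
Let $\Sigma^\circ$ be $\Sigma$ with the corners of $\Pi$ removed.

A \emph{turn} is a pair $(\alpha,\beta)$ of distinct sides. It stands
for entering $\Pi$ through $\alpha$ and leaving through $\beta$. The
sides $\alpha+1,\dots,\beta-1$ are \emph{right of} the turn, and the
sides $\beta+1,\dots,\alpha-1$ are \emph{left of} it. A \emph{word} is a
nonempty cyclic sequence of turns $(\alpha_t,\beta_t)$ with
$\alpha_{t+1}=\bar\beta_t$. The step from turn $t$ to turn $t+1$ is
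\emph{hop} $t$. The fundamental group of $\Sigma^\circ$ is free, so the
words correspond to the nontrivial homotopy classes of closed curves in
$\Sigma^\circ$. We write $C^\rev$ for the word $C$ traversed backwards.

\subsubsection{Linked Pairs}
Let $C$ be a word with turns $(\gamma_u,\delta_u)$, and let $D$ be a
word with turns $(\alpha_t,\beta_t)$. Let $X(C,D)$ be the number of
pairs $(u,t)$ for which $\gamma_u$ is right of $(\alpha_t,\beta_t)$ and
$\delta_u$ is left of it. A \emph{run} of $C$ along $D$ is a triple
$(u,t,\ell)$ with $\ell\ge1$ such that
\[
 \gamma_u\ne\alpha_t,\qquad
 \delta_{u+i}=\beta_{t+i}\ \ (0\le i<\ell),\qquad
 \delta_{u+\ell}\ne\beta_{t+\ell}.
\]
The run \emph{enters} from the right or from the left according to the
position of $\gamma_u$ relative to turn $t$ of $D$. It \emph{leaves} to
the right or to the left according to the position of $\delta_{u+\ell}$
relative to turn $t+\ell$. It is a \emph{crossing run} if it enters on
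one hand and leaves on the other. Let $Y(C,D)$ be the number of crossing
runs, and put
\[
 \lk(C,D)=X(C,D)+Y(C,D)+X(C^\rev,D)+Y(C^\rev,D).
\]
The following fact is standard (cf.~\cite{CL87}). We recall the
argument.

\begin{lemma}\label{lem:link}
The least number of crossings between closed curves homotopic in
$\Sigma^\circ$ to the words $C$ and $D$ is $\lk(C,D)$.
\end{lemma}
\begin{proof}
The copies of $\Pi$ in the universal cover of $\Sigma^\circ$ are the
nodes of a plane tree, and a word lifts to two-way infinite paths in
this tree. The ends of two such paths alternate on the circle at
infinity exactly when one path arrives at the other and departs from it
on opposite hands. Their common part is then a single node, or a finite
path that they traverse in the same direction or in opposite directions.
Thus $\lk(C,D)$ counts the pairs of lifts with alternating ends, up to
deck transformations. Each such pair forces its own crossing, whichever
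curves represent the words.

Conversely, give $\Sigma^\circ$ a complete hyperbolic metric with a
funnel at each puncture, and represent the words by closed geodesics.
Two distinct geodesics in the cover cross once if their ends alternate,
and not at all otherwise. If $C$ and $D$ lie on the same closed
geodesic, push one of them slightly to its right. \qed
\end{proof}

\subsubsection{Two Subroutines}
The first is the ellipsoid method~\cite[Theorem~6.4.9 and
Lemma~6.5.15]{GLS88}. Let a polyhedron be defined by inequalities of
bounded encoding length. Suppose that an oracle, given a rational point,
either reports that it is in the polyhedron or returns one of these
inequalities that it violates. If a linear objective has a finite
maximum on the polyhedron, then one can compute this maximum and an
optimal dual solution supported on inequalities returned by the oracle.
The running time, the number of oracle calls and the encoding length of
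the queries are polynomial in the dimension, the bound on the encoding
length, and the size of the objective.

The second is the Las Vegas algorithm of Bernstein, Nanongkai and
Wulff-Nilsen~\cite{BNW22}. Given $m$ arcs with integer lengths of
absolute value at most $W$, it finds a negative cycle or reports that
there is none, in expected time $m\log^{O(1)}(mW)$.

\section{The Algorithm}

Algorithm~\ref{alg:main} builds a layered graph $\Lambda$ whose arc
lengths are affine functions of a few variables. It then optimizes over
the values of these variables for which $\Lambda$ has no negative cycle.
The rest of this section defines each step.

\begin{algorithm}[h!]
\caption{Multicommodity flow value}\label{alg:main}
{\bf Input:} embedded graph $G$, capacities $c$, pairs $(s_j,t_j)$,
weights $\pi$ or demands $\rho$\\
{\bf Output:} the optimum value and an optimal dual length function $x$
\begin{algorithmic}[1]
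\STATE add a handle and an edge $e_j$ for each pair, obtaining $H$
\STATE cut $H^*$ along shortest paths, obtaining a graph $\Delta$ in a
  polygon $\Pi$\label{line:cut}
\STATE build the layered graph $\Lambda$ from $\Delta$
\STATE start the ellipsoid method on the variables $(d,w)$, with the
  given objective
\FOR{each point $(d,w)$ that it queries}
  \IF{$(d,w)$ violates one of the constraints~\eqref{eq:cone}}
    \STATE answer with that constraint
  \ELSIF{$\Lambda$ has a negative simple cycle $Z$ at
    $(d,w)$}\label{line:neg}
    \STATE answer with the inequality~\eqref{eq:cycle} of $Z$
  \ELSE
    \STATE answer that $(d,w)$ is feasible
  \ENDIF
\ENDFOR
\STATE let $y_Z$ be the optimal dual multiplier of the inequality of $Z$
\STATE return the optimum value and $x:=\sum_Z y_Z\chi_Z$\label{line:ret}
\end{algorithmic}
\end{algorithm}

\paragraph{Handles.}
For each pair $j$, attach to each of $s_j$ and $t_j$ a new loop of
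capacity zero that bounds a new empty face. Join these two faces by a
handle. Along the handle draw an edge $e_j$, whose capacity is the
variable $d_j$. We call the direction from $t_j$ to $s_j$
\emph{forward}. The resulting graph $H$ is cellularly embedded in an
orientable surface $\Sigma$ of genus $h=g+p$. The two new faces have
merged into one, so $e_j$ is a loop of $H^*$. Hence distances in $H^*$
do not depend on $d$.

\paragraph{Cutting.}
Let $T$ be a shortest-path tree of $H^*$ from an arbitrary root $o$, and
let $\phi(v)$ be the distance from $o$ to $v$. Choose a spanning tree of
$H$ that uses no edge of $T$ and no edge $e_j$. The $2h$ edges in
neither tree are the \emph{leftover} edges.

Split each leftover edge $e$ into two parallel \emph{halves}. This
subdivides $e$ in $H^*$. If its ends in $H^*$ are $u$ and $v$, give
capacity $(c(e)+\phi(v)-\phi(u))/2$ to the half at $u$, and the rest of
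$c(e)$ to the half at $v$. Both capacities are nonnegative. In
particular $e_j$ becomes two edges $e_j'$ and $e_j''$, each of capacity
$d_j/2$.

From now on $H$ denotes the split graph, and $G$ denotes $H$ without the
edges $e_j',e_j''$. This does not change $\cP$. To carry a length
function back to the input graph, give each split edge the smaller
length of its two halves. Distances stay the same and
$\sum_e c(e)x(e)$ does not increase.

Let $K\subseteq H^*$ consist of all halves and of the paths in $T$ from
$o$ to the ends of the leftover edges. \emph{Mark} the root, the ends
and midpoints of the leftover edges, and the vertices of degree at least
three in $K$. The marked vertices divide $K$ into paths, called
\emph{branches}. Cutting $\Sigma$ along $K$ gives a polygon $\Pi$ with
two sides for each branch. Its corners are the copies of the marked
vertices. Let $\Delta$ be the graph in $\Pi$ obtained by cutting $H^*$
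along $K$. Each vertex of $\Delta$ on a side $\beta$ has a \emph{twin}
on $\bar\beta$, to which it is glued across that side.

\paragraph{Turn weights.}
A \emph{weighting} $w$ assigns a real number to each turn of $\Pi$. Put
$\out_w(\beta)=\sum_\alpha w(\alpha,\beta)$. We call $w$ \emph{balanced}
if $\out_w(\beta)=\sum_\delta w(\bar\beta,\delta)$ for every side
$\beta$. For example, the turn counts of a word are balanced. The
\emph{reverse} of $w$ is $w^\rev(\alpha,\beta)=w(\beta,\alpha)$, and it
is balanced if $w$ is.

The dual edges $e_j'$ and $e_j''$ are branches. Let $\beta_j'$ and
$\beta_j''$ be the sides through which a curve leaves $\Pi$ when it
traverses the corresponding edges of $H$ forward. Define
\[
 \val_j(w)=\sum_{\beta\in\{\beta_j',\beta_j''\}}
   \bigl(\out_w(\beta)-\out_w(\bar\beta)\bigr).
\]
If $w$ counts the turns of a word, then $\val_j(w)$ is the algebraic
intersection number of the word with the dual cycle $e_j'e_j''$. It
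therefore equals the net number of forward traversals of $e_j'$ and
$e_j''$ by any closed walk of $H$ that is homotopic to the word in
$\Sigma$.

Our variables are the vector $d$ and one weighting $w_i$ for each
commodity, $w=(w_1,\dots,w_k)$. Let $\cK$ be the cone defined by
\begin{equation}\label{eq:cone}
 d\ge0,\qquad w_i\ge0,\qquad w_i\text{ balanced},\qquad
 \val_j(w_i)=d_j\ \text{ for } j\in J_i .
\end{equation}
We write $w_{k+i}$ for $w_i^\rev$.

\paragraph{Gains.}
Let $\tau=(\alpha,\beta)$ be a turn, and let $R$ and $L$ be the sets of
sides right and left of it. For a single weighting $w$ and signs
$\sigma,\sigma'\in\{-1,1\}$, define the \emph{gain}
\begin{align}
 \psi(w;\tau,\sigma,\sigma')={}&
   \sum_{\gamma\in R,\ \delta\in L}w(\gamma,\delta)
   +\frac{\sigma}{2}\Bigl(\sum_{\delta\in L}w(\alpha,\delta)
                         -\sum_{\delta\in R}w(\alpha,\delta)\Bigr)
   \notag\\
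  &+\frac{\sigma'}{2}\Bigl(\sum_{\gamma\in R}w(\gamma,\beta)
                         -\sum_{\gamma\in L}w(\gamma,\beta)\Bigr)
   -\frac{|\sigma-\sigma'|}{2}\,w(\alpha,\beta).\label{eq:gain}
\end{align}
For a word $D$ with turns $\tau_t$, and a sign $\sigma_t$ for each hop,
put
\[
 \Psi(w;D,\sigma)=\sum_t\psi(w;\tau_t,\sigma_{t-1},\sigma_t).
\]
This is linear in $w$. Informally, $\sigma_t$ guesses whether the flow
that runs alongside $D$ is drifting across it from right to left or from
left to right. Flow that enters and leaves as guessed earns half a unit
at each end. The last term of~\eqref{eq:gain} is the price of changing
the guess.

\paragraph{The layered graph.}
The nodes of $\Lambda$ are the triples $(v,\alpha,\sigma)$, where $v$ is
a vertex of $\Delta$, $\alpha$ is a side, and
$\sigma=(\sigma^1,\dots,\sigma^{2k})\in\{-1,1\}^{2k}$. The side $\alpha$
records where $\Pi$ was last entered. There are two kinds of arcs.
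\begin{itemize}
\item For each edge $uv$ of $\Delta$ and all $\alpha,\sigma$, there are
  arcs in both directions between $(u,\alpha,\sigma)$ and
  $(v,\alpha,\sigma)$. Their length is the capacity of that edge.
\item For each turn $(\alpha,\beta)$, each vertex $v$ on $\beta$ with
  twin $\bar v$ on $\bar\beta$, and all $\sigma,\sigma'$, there is a
  \emph{hop arc} from $(v,\alpha,\sigma)$ to
  $(\bar v,\bar\beta,\sigma')$. Its length is
  $-\sum_{i=1}^{2k}\psi(w_i;(\alpha,\beta),\sigma^i,\sigma'^{\,i})$.
\end{itemize}

To describe the closed walks of $\Lambda$, define a \emph{tour} to be a
nonempty cyclic sequence of triples $(\alpha_t,W_t,\beta_t)$ with the
following properties. Each $W_t$ is a walk in $\Delta$, possibly without
edges, from a vertex on side $\alpha_t$ to a vertex on side $\beta_t$.
Moreover $\alpha_{t+1}=\bar\beta_t$, and $W_{t+1}$ starts at the twin of
the last vertex of $W_t$. A tour projects to a closed walk of $H^*$,
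whose length is the length of the tour. A tour is \emph{reduced} if
$\alpha_t\ne\beta_t$ for all $t$. In that case its pairs
$(\alpha_t,\beta_t)$ form a word, and we use the same letter for the
tour and for its word.

A closed walk $Z$ of $\Lambda$ with at least one hop arc is the same
thing as a reduced tour $D$ together with $2k$ sign sequences
$\sigma^1,\dots,\sigma^{2k}$. Its length is
\begin{equation}\label{eq:length}
 c(D)-\sum_{i=1}^{2k}\Psi(w_i;D,\sigma^i).
\end{equation}
Write $\chi_Z$ for $\chi_D$. Separating the constant terms from the
variables, we see that this length is nonnegative exactly when
\begin{equation}\label{eq:cycle}
 F_Z(d,w)\le c_Z,
\end{equation}
where $c_Z=\sum_{e\in G}c(e)\chi_Z(e)$ and
\[
 F_Z(d,w)=\sum_{i=1}^{2k}\Psi(w_i;D,\sigma^i)
   -\sum_j\frac{d_j}{2}\bigl(\chi_Z(e_j')+\chi_Z(e_j'')\bigr).
\]
Let $\cQ$ be the set of points of $\cK$ at which $\Lambda$ has no
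negative cycle. On $\cK$ only hop arcs can be negative. So $\cQ$ is the
rational polyhedron defined by~\eqref{eq:cone} and by~\eqref{eq:cycle}
for the simple cycles $Z$ that contain a hop arc.

For the maximum multiflow problem, the algorithm maximizes
$\sum_j\pi_jd_j$ over $\cQ$. For the concurrent problem it adds a
variable $\lambda$ and the explicit constraints $d=\lambda\rho$, and
maximizes $\lambda$.

\section{Correctness and Analysis}

We first establish the properties of the cut that we need.

\begin{lemma}\label{lem:cut}
The spanning tree used in Line~\ref{line:cut} exists. Cutting along $K$
gives a polygon with at most $24h$ sides. For every $d\ge0$, each branch
is a shortest path in $H^*$.
\end{lemma}
\begin{proof}
Consider the graphs before splitting, and let $G'$ be the input graph
with the added loops. The tree $T$ contains no $e_j$, since these are
loops of $H^*$. Apart from these loops, $H^*$ is obtained from $G'^*$ by
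identifying pairs of vertices. So the edges of $T$ form a forest in
$G'^*$. A nonempty cut of $G'$ is a subgraph of $G'^*$ in which all
degrees are even, so it contains a cycle and is not contained in $T$.
Hence $G'-T$ is connected and contains the required spanning tree.

By Euler's formula there are $2h$ leftover edges. Cutting along $T$ and
the leftover edges leaves the faces of $H^*$ glued together in the
pattern of the primal spanning tree, which is a disk. The graph $K$ is
obtained by pruning subtrees of $T$, and pruning keeps the complement a
disk. There are $4h$ halves. The part of $K$ in $T$ has at most $4h$
leaves other than $o$, and hence at most $8h$ marked vertices. So there
are at most $12h$ branches.

Splitting does not change distances between old vertices. The midpoint
of a leftover edge $e$ with ends $u,v$ is at distance
$(c(e)+\phi(u)+\phi(v))/2$ from $o$, and this distance is attained
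through both halves. Every branch is a half or a descending path of $T$.
In both cases its length is the difference between the distances of its
ends from $o$. By the triangle inequality it is a shortest path. \qed
\end{proof}

\begin{lemma}\label{lem:straight}
Let $d\ge0$. Every closed walk $D$ of $H^*$ that is not null-homotopic
in $\Sigma$ is homotopic in $\Sigma$ to a reduced tour of length at most
$c(D)$.
\end{lemma}
\begin{proof}
Lift $D$ to $\Delta$ edge by edge, choosing either copy of each edge of
$K$. Two consecutive edges may be attached to different copies of a
vertex $v$. In that case go around $v$ from one copy to the other,
crossing one side at a time and using walks without edges in between. At
least one crossing occurs, because a closed walk in the disk $\Pi$ is
null-homotopic. We obtain a tour that projects to $D$.

Among the tours that are homotopic to $D$ and no longer than $D$, take
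one with the fewest triples, say $q$. Suppose that $\alpha_t=\beta_t$.
Then $q\ge2$, because $\bar\beta\ne\beta$ for every side $\beta$.
Replace $W_t$ by the path along side $\alpha_t$ between its two ends.
This preserves the homotopy class, since $\Pi$ is a disk. It does not
increase the length, by Lemma~\ref{lem:cut}. Now move this path to side
$\bar\alpha_t$, where $W_{t-1}$ ends and $W_{t+1}$ starts, and join it
to these walks. If $q=2$, the result is a closed walk in $\Pi$, which is
null-homotopic. If $q>2$, the result is a tour with $q-2$ triples. Both
cases are contradictions. \qed
\end{proof}

\subsubsection{Correctness}
The next two lemmas are the core of the argument. The first says that
gains never overestimate the number of crossings.

\begin{lemma}\label{lem:lower}
Let $w$ count the turns of a word $C$. For every word $D$ and every sign
sequence $\sigma$,
\[
 \Psi(w;D,\sigma)\le X(C,D)+Y(C,D).
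\]
\end{lemma}
\begin{proof}
Expand $\Psi$ as a sum over pairs $(u,t)$ consisting of a turn of $C$
and a turn of $D$. The first term of~\eqref{eq:gain} contributes
$X(C,D)$ in total. The other terms involve the pairs with
$\gamma_u=\alpha_t$ or $\delta_u=\beta_t$. Each such pair belongs to
exactly one run, or else to a periodic sequence $(u+i,t+i)$ along which
the turns of $C$ and $D$ always agree. Pairs of the second kind
contribute only through the last term of~\eqref{eq:gain}, which is
nonpositive.

Consider a run $(u,t,\ell)$. Let $\varepsilon=1$ if it enters from the
right, and $\varepsilon=-1$ otherwise. Let $\varepsilon'=1$ if it leaves
to the left, and $\varepsilon'=-1$ otherwise. The run contributes
\[
 \frac{\varepsilon\sigma_t+\varepsilon'\sigma_{t+\ell-1}}{2}
 -\frac12\sum_{i=1}^{\ell-1}|\sigma_{t+i}-\sigma_{t+i-1}| .
\]
This is at most $1$. If the run is not a crossing run, then
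$\varepsilon'=-\varepsilon$, and the contribution is at most $0$ by the
triangle inequality. \qed
\end{proof}

We next construct words for which the gains are exact. Let $w$ be a
nonnegative balanced integer weighting. Create $w(\alpha,\beta)$
\emph{passages} for each turn $(\alpha,\beta)$, and arrange them in
lists as follows.
\begin{itemize}
\item The \emph{entry list} of $\alpha$ holds the passages that enter
  through $\alpha$, ordered by their exit sides
  $\alpha+1,\alpha+2,\dots,\alpha-1$.
\item The \emph{exit list} of $\beta$ holds the passages that leave
  through $\beta$, ordered by their entry sides
  $\beta-1,\beta-2,\dots,\beta+1$.
\item The passages of one turn appear in the same order in both of their
  lists.
\end{itemize}
Thus every list runs from right to left, as seen in the direction of
travel. By balance, the exit list of $\beta$ and the entry list of
$\bar\beta$ have the same length. Let the $\nu$th passage of the former
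be followed by the $\nu$th passage of the latter. This defines a
permutation of the passages. Its cycles are words, and we denote the
family of these words by $\cC(w)$. Their turn counts add up to $w$.

Reversing every passage and every list gives the same construction for
$w^\rev$. Hence
\begin{equation}\label{eq:rev}
 \cC(w^\rev)=\{C^\rev: C\in\cC(w)\}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $w$ be a nonnegative balanced integer weighting. For every word $D$
there is a sign sequence $\sigma$ with
\[
 \sum_{C\in\cC(w)}\bigl(X(C,D)+Y(C,D)\bigr)\le\Psi(w;D,\sigma).
\]
\end{lemma}
\begin{proof}
The first term of~\eqref{eq:gain} accounts for $\sum_C X(C,D)$,
regardless of the signs. It remains to bound $Y=\sum_C Y(C,D)$ by the
other terms.

Let $\tau_t=(\alpha_t,\beta_t)$ be the turns of $D$, and let
$m_t=w(\tau_t)$. The exit list of $\beta_t$ consists of three blocks:
$r_t$ passages that come from the right of $\tau_t$, then the $m_t$
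passages of $\tau_t$, then $l_t$ passages that come from the left.
Likewise the entry list of $\alpha_t$ consists of $r_t'$ passages that
go to the right, then the $m_t$ passages of $\tau_t$, then $l_t'$
passages that go to the left. Balance gives
\begin{equation}\label{eq:bal}
 r_t+m_t+l_t=r'_{t+1}+m_{t+1}+l'_{t+1}.
\end{equation}
Put $\eta_t=(r_t-l_t+l'_{t+1}-r'_{t+1})/2$. The remaining terms of
$\Psi(w;D,\sigma)$ add up to
\[
 f(\sigma)=\sum_t\sigma_t\eta_t
   -\sum_t\frac{m_t}{2}\,|\sigma_t-\sigma_{t-1}| .
\]

Choose any reals $z_t\in[-m_t/2,m_t/2]$. One can think of $z_t$ as the
position of $D$ among the passages of $\tau_t$. At hop $t$, identify the
exit list of $\beta_t$ with the entry list of $\alpha_{t+1}$, and
represent position $\nu$ of this list by the interval $[\nu-1,\nu]$.
Place two markers, at
\[
 a_t=r_t+m_t/2+z_t
 \qquad\text{and}\qquad
 a_t'=r'_{t+1}+m_{t+1}/2+z_{t+1}.
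\]
By~\eqref{eq:bal}, $a_t-a_t'=\eta_t+z_t-z_{t+1}$. For each interval at
hop $t$, let $\theta$ and $\theta'$ be the lengths of its parts below
$a_t$ and below $a_t'$. The sum of $|\theta-\theta'|$ over these
intervals is $|a_t-a_t'|$.

A run occupies one interval at each of its hops, and no interval at any
hop is occupied twice. At the first hop of a run, $\theta=1$ if the run
enters from the right and $\theta=0$ otherwise. At its last hop,
$\theta'=1$ if it leaves to the right and $\theta'=0$ otherwise. In
between, $\theta'$ at hop $t$ equals $\theta$ at hop $t+1$. Indeed, the
passages of $\tau_{t+1}$ keep their order, and both $a_t'$ and $a_{t+1}$
lie at offset $z_{t+1}$ from the middle of that block. So the values
$|\theta-\theta'|$ along a crossing run add up to at least $1$. It
follows that
\[
 Y\le\min_z\sum_t|\eta_t+z_t-z_{t+1}|
   =\min_z\ \max_{\sigma_t\in[-1,1]}\ \sum_t\sigma_t(\eta_t+z_t-z_{t+1}).
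\]
The last expression is affine in each of $z$ and $\sigma$, and both
range over boxes. By the minimax theorem we may exchange the minimum and
the maximum. The coefficient of $z_t$ is $\sigma_t-\sigma_{t-1}$, so the
minimum over $z$ is $f(\sigma)$. Hence $Y\le f(\sigma)$ for some
$\sigma$ with entries in $[-1,1]$.

Finally, choose $\xi$ uniformly in $(-1,1)$. Let $\hat\sigma_t=1$ if
$\sigma_t>\xi$, and $\hat\sigma_t=-1$ otherwise. The expectation of
$\hat\sigma_t$ is $\sigma_t$, and that of
$|\hat\sigma_t-\hat\sigma_{t-1}|$ is $|\sigma_t-\sigma_{t-1}|$. So the
expectation of $f(\hat\sigma)$ is $f(\sigma)$, and some sign sequence
satisfies $Y\le f(\hat\sigma)$. \qed
\end{proof}

We can now compare $\cQ$ with $\cP$.

\begin{lemma}\label{lem:sufficient}
If $(d,w)\in\cQ$, then $d\in\cP$.
\end{lemma}
\begin{proof}
The rational points are dense in $\cQ$, and $\cP$ is closed. So we may
assume that $(d,w)$ is rational. Choose a positive integer $M$ such that
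every $Mw_i$ is integral. We apply Theorem~\ref{thm:schrijver} to $H$
and to the curves in $\cC(Mw_1),\dots,\cC(Mw_k)$, each with coefficient
$1/M$.

To verify its hypothesis, let $D$ be a closed walk of $H^*$. If $D$ is
null-homotopic, then $\mincr(C,D)=0$ for every $C$. Otherwise let $D'$
be the reduced tour given by Lemma~\ref{lem:straight}. Curves that are
homotopic in $\Sigma^\circ$ are homotopic in $\Sigma$, so
Lemma~\ref{lem:link} gives $\mincr(C,D)\le\lk(C,D')$. Apply
Lemma~\ref{lem:upper} to each of $Mw_1,\dots,Mw_{2k}$, and
use~\eqref{eq:rev}. We obtain sign sequences $\sigma^i$ with
\[
 \frac1M\sum_{i=1}^{k}\ \sum_{C\in\cC(Mw_i)}\mincr(C,D)
 \ \le\ \sum_{i=1}^{2k}\Psi(w_i;D',\sigma^i)
 \ \le\ c(D')\ \le\ c(D).
\]
The middle inequality holds because $D'$ and these signs form a closed
walk of $\Lambda$, whose length~\eqref{eq:length} is nonnegative.

The theorem gives weighted closed walks of $H$ that together respect the
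capacities. Let $\varphi_i$ be the net flow of the walks that come from
$\cC(Mw_i)$. It is a circulation. For $j\in J_i$, its forward value on
$e_j'$ and $e_j''$ together is $\val_j(w_i)=d_j$. This equals the total
capacity of the two edges, so no other commodity uses them. Therefore
the restriction of $\varphi_i$ to $G$ carries $d_j$ units from each
$s_j$, $j\in J_i$, to the common sink, and is conserved elsewhere. Since
$\sum_i|\varphi_i|\le c$, the vector $d$ is routable. \qed
\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be an $s_j$-to-$t_j$ path in $G$, and let $\mathbf 1_j$ be the
$j$th unit vector. There is a point $(\mathbf 1_j,w^P)\in\cK$ such that
$F_Z(\mathbf 1_j,w^P)\le\sum_{e\in P}\chi_Z(e)$ for every cycle $Z$ of
$\Lambda$ that contains a hop arc.
\end{lemma}
\begin{proof}
Close $P$ up with $e_j'$ to get a closed walk $C'$, and with $e_j''$ to
get a closed walk $C''$. Both walks lie in $\Sigma^\circ$. Each has
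algebraic intersection number $1$ with the dual cycle $e_j'e_j''$, and
$0$ with the dual cycles of the other handles. In particular neither is
null-homotopic, so each has a word. Let $i$ be the commodity with
$j\in J_i$. Let $w_i^P$ be the average of the turn counts of these two
words, and let the weightings of the other commodities be zero. Then
$(\mathbf 1_j,w^P)\in\cK$.

Let $D$ be the tour of $Z$. Push its walks slightly into the interior of
$\Pi$. Let each hop cross its side at an interior point of the side,
inside the face of $H$ in which the hop takes place. The result is a
closed curve in $\Sigma^\circ$ that has word $D$ and crosses each edge
$e$ of $H$ exactly $\chi_Z(e)$ times. By Lemma~\ref{lem:link},
\[
 \lk(C',D)\le\chi_Z(e_j')+\sum_{e\in P}\chi_Z(e),
\]
and similarly for $C''$. Lemma~\ref{lem:lower}, applied to the two words
and their reverses, gives
\[
 \Psi(w_i^P;D,\sigma^i)+\Psi(w_{k+i}^P;D,\sigma^{k+i})
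 \le\tfrac12\bigl(\lk(C',D)+\lk(C'',D)\bigr).
\]
Subtracting $(\chi_Z(e_j')+\chi_Z(e_j''))/2$ from both sides proves the
claim. \qed
\end{proof}

\begin{corollary}\label{cor:proj}
The projection of $\cQ$ onto the coordinates $d$ is $\cP$.
\end{corollary}
\begin{proof}
One inclusion is Lemma~\ref{lem:sufficient}. For the other, route
$d\in\cP$ with path weights $\mu_P$, and put $w=\sum_P\mu_Pw^P$. Since
$\cK$ is a convex cone, $(d,w)\in\cK$. Since $F_Z$ is linear and the
routing respects the capacities,
$F_Z(d,w)\le\sum_P\mu_P\sum_{e\in P}\chi_Z(e)\le c_Z$. \qed
\end{proof}

So the algorithm returns the correct value. It remains to check the
lengths.

\begin{lemma}\label{lem:dual}
The function $x$ computed in Line~\ref{line:ret}, restricted to $G$, is
an optimal dual length function.
\end{lemma}
\begin{proof}
All constraints other than~\eqref{eq:cycle} are homogeneous. By linear
programming duality, the multipliers $y_Z\ge0$ therefore satisfy
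$\sum_Zy_Zc_Z=\mathrm{OPT}$ and
\[
 \sum_j b_jd_j\le\sum_Zy_ZF_Z(d,w)
 \qquad\text{for all }(d,w)\in\cK .
\]
For the multiflow problem, $b=\pi$. For the concurrent problem, $b$ is
the vector of multipliers of the equations $d=\lambda\rho$, and it
satisfies $\sum_jb_j\rho_j=1$.

Substitute the point of Lemma~\ref{lem:path} into this inequality. We
find that every $s_j$-to-$t_j$ path has $x$-length at least $b_j$. Hence
$x$ satisfies the distance condition of the relevant problem. Also
$\sum_{e\in G}c(e)x(e)=\sum_Zy_Zc_Z=\mathrm{OPT}$. When $x$ is carried
back to the input graph this sum does not increase, and
by~\eqref{eq:weak} it cannot decrease. \qed
\end{proof}

\subsubsection{Efficient implementation}
The graph $H$ has size $O(n+p)$. One run of Dijkstra's algorithm and a
few graph searches produce $T$, $K$ and $\Delta$. Cutting at most
doubles the number of edges, so $\Delta$ also has size $O(n+p)$. The
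sides of $\Pi$ contain $O(n+p)$ vertices in total, and there are $O(h)$
sides. Consequently $\Lambda$ has
\[
 N=O\bigl(4^kh(n+p)\bigr)\ \text{nodes}
 \qquad\text{and}\qquad
 O\bigl(16^kh(n+p)\bigr)\ \text{arcs}.
\]

The graph $\Lambda$ is built once, and only its lengths change between
queries. At a query we tabulate the $O(16^kh^2)$ possible lengths of hop
arcs and clear denominators. We then execute Line~\ref{line:neg} with
the algorithm of~\cite{BNW22}, which does not need $\Lambda$ to be
planar. Given a negative closed walk, we extract a negative simple cycle
$Z$ from it. One scan of $Z$ yields $\chi_Z$ and the coefficients
of~\eqref{eq:cycle}. If the query point has encoding length $B$, the
oracle takes expected time
\[
 2^{O(k)}\cdot n\cdot(h+\log n+\log U+B)^{O(1)} .
\]
Its answers are always correct.

\subsubsection{Running-Time Analysis}
The polyhedron $\cQ$ has dimension at most $r=p+k(24h)^2=O(kh^2)$. Each
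variable occurs in a gain~\eqref{eq:gain} with coefficient $0$,
$\pm\frac12$ or $\pm1$. So it occurs in the length of a hop arc with a
coefficient of absolute value at most $2$. A simple cycle has at most
$N$ arcs. Hence, after we multiply~\eqref{eq:cycle} by $2$, its
coefficients are integers of absolute value at most $4N$, and its
right-hand side is an integer in $[0,2NU]$.

Thus every inequality has encoding length $(h+\log n+\log U)^{O(1)}$;
recall that $k\le p\le h$. The objective has a finite maximum, because
$0\in\cQ$ and $\cP$ is bounded. The ellipsoid method therefore makes
$(h+\log n+\log U)^{O(1)}$ queries, each of encoding length
$(h+\log n+\log U)^{O(1)}$. The number of nonzero multipliers $y_Z$ and
their encoding lengths obey the same bound, so Line~\ref{line:ret} costs
no more than the queries do. The total expected time is
\[
 2^{O(k)}\cdot n\cdot(p+g+\log n+\log U)^{O(1)} .
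\]
Together with Corollary~\ref{cor:proj} and Lemma~\ref{lem:dual}, this
proves Theorem~\ref{thm:main}.

The first statement of Theorem~\ref{thm:poly} is
Corollary~\ref{cor:proj}. For the second, write $\cQ$ as
$\{(d,w):Ad+A'w\le b\}$, where $A$ and $A'$ are integer matrices with
entries of absolute value at most $4N$. By Farkas' lemma, the projection
$\cP$ is defined by the inequalities $y^{\mathsf T}Ad\le y^{\mathsf T}b$,
where $y$ ranges over the extreme rays of the cone
$\{y\ge0:y^{\mathsf T}A'=0\}$. An extreme ray has at most $r+1$ nonzero
entries. By Cramer's rule it can be scaled so that they are integers of
size at most $r!\,(4N)^r$. So the normal vectors $y^{\mathsf T}A$ lie in
$\mathbb Z^p$ and have entries of absolute value at most
$(r+1)!\,(4N)^{r+1}$. There are $n^{(p+g)^{O(1)}}$ such vectors, and
each of them defines at most one facet. This proves
Theorem~\ref{thm:poly}.

\end{document}
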